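\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fuglede's conjecture fails for a union of 36 cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Matolcsi's theorem that, for every
$d\ge4$, some finite union of unit cubes in $\R^d$ is spectral and does
not tile by translations. The example is $3T-T+[0,1)^d$, where $T$ is
an explicit set of six lattice points. A tiling would split the five
non-zero points of $T$ into pairs. This observation replaces the
asymptotic counting argument of the earlier proofs.
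\end{abstract}

\maketitle

\section{Introduction}

Write $e(u)=e^{2\pi iu}$, and consider a measurable set
$\Omega\subset\R^d$ with $0<|\Omega|<\infty$. We call $\Omega$
{\it spectral}, with {\it spectrum} $\Lambda\subset\R^d$, when
$\{e(\ip{\lambda}{x})\}_{\lambda\in\Lambda}$ is an orthogonal basis of
$L^2(\Omega)$. We call it a {\it tile} when there is a countable set
$\Sigma\subset\R^d$ with
$\sum_{\sigma\in\Sigma}\one_\Omega(x-\sigma)=1$ for almost every $x$.
In 1974 Fuglede proposed the following.

\begin{conjecture}[\cite{fug}]
The spectral subsets of $\R^d$ are exactly the tiles.
\end{conjecture}

Tao \cite{tao} found spectral sets that do not tile for $d\ge5$.
Matolcsi \cite[Theorem 3.1]{mat} obtained them for $d\ge4$, Kolountzakis
and Matolcsi \cite{km} for $d=3$, and recently Zhang \cite{zhang} for
$d=2$. Each of these proofs begins with a counterexample in a finite
group and repeats it periodically throughout a large box. Assuming a
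tiling, one estimates the number of tiles meeting a much larger box and
the size of their boundary layers. This yields a period cell that avoids
all the layers, and in that cell one sees a tiling of the finite group.
The estimate in \cite[Proposition 2.5]{mat}, as written, calls for more
than $6\cdot270^4$ cubes in $\R^4$; the planar example of \cite{zhang}
has $564{,}540$ squares.

Our purpose is to prove Matolcsi's theorem (Theorem \ref{main} below)
without this transfer from a finite group. We take just six copies of a
six-point set, and rule out a tiling by parity. No estimates or large
parameters are needed, and the proof quotes nothing beyond the
completeness of the trigonometric system on a cube.

The spectral half of the argument belongs to earlier work. The Hadamard
matrix is the one used by Tao, its realization in four dimensions is
Matolcsi's, and Proposition \ref{spec} combines a case of
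\cite[Proposition 2.1]{mat} with the standard passage from lattice points
to cubes. Composing a Hadamard pair with itself is also familiar from
self-affine spectral measures; see \cite{dhl}. The contribution of this
note is the choice of the set $3T-T$ together with
Proposition \ref{pair}, which we have not found in the literature. Its
pairing argument is a combinatorial form, for $p=2$, of the congruence
$P(X)^p\equiv P(X^p) \pmod p$. That congruence is a standard tool for
tilings: it proves Tijdeman's dilation theorem \cite[Lemma 3.1]{cm}, and
underlies Szegedy's work on tiles of prime size \cite{sze}.

Chen, Fan, Kolountzakis and Lai \cite{cfkl} ask for the least number of
cubes in a counterexample to the conjecture. Theorem \ref{main} and
Remark \ref{three} show that $36$ suffice in every dimension $d\ge3$.

\section{Spectral and tiling properties of the sets $mT-T$}

Throughout, $Q=[0,1)^d$. For $T\subset\Z^d$ and a positive integer $m$ we
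write $mT=\{mt:t\in T\}$, so that $mT-T=\{ms-t:s,t\in T\}$.

Two sets $T,L\subset\Z^d$ of the same finite size form a
{\it Hadamard pair mod $m$} if the matrix
$\bigl(e(\ip{l}{t}/m)\bigr)_{l\in L,\,t\in T}$ has pairwise orthogonal
rows. This matrix is then invertible, so its columns are distinct and the
points of $T$ are distinct mod $m$. Whenever the points of $T$ are
distinct mod $m$, the point $ms-t$ determines both $t$ and $s$, and hence
the cubes $ms-t+Q$ $(s,t\in T)$ are pairwise disjoint.

We begin with the known half of the argument.

\begin{proposition}\label{spec}
If $T,L$ form a Hadamard pair mod $m$, then $\Omega=mT-T+Q$ has the
spectrum $\frac1{m^2}L+\frac1mL+\Z^d$.
\end{proposition}

\begin{proof}
Put $A=mT-T$ and $\Gamma=\frac1{m^2}L+\frac1mL$. For $u,v\in L-L$ and
$\xi=u/m^2+v/m$ we have
\[
\sum_{a\in A}e(\ip{\xi}{a})
=\Bigl(\sum_{s\in T}e(\ip{u}{s}/m)\Bigr)
 \Bigl(\sum_{t\in T}e(-\ip{\xi}{t})\Bigr).
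\]
The first factor vanishes if $u\ne0$, and the second vanishes if $u=0$
and $v\ne0$. Thus $H=\bigl(e(-\ip{\gamma}{a})\bigr)_{\gamma\in\Gamma,\,
a\in A}$ is a square matrix of order $(\#T)^2$ with orthogonal rows.

For $g\in L^2(\Omega)$, $\gamma\in\Gamma$ and $n\in\Z^d$, the inner
product of $g$ with $e(\ip{\gamma+n}{x})$ is the $n$th Fourier
coefficient on $Q$ of
\[
g_\gamma(x)=e(-\ip{\gamma}{x})\sum_{a\in A}e(-\ip{\gamma}{a})\,g(x+a).
\]
If $g(x)=e(\ip{\gamma'+n'}{x})$ with $\gamma'\in\Gamma$, $n'\in\Z^d$, then
$g_\gamma=0$ for $\gamma\ne\gamma'$, and
$g_{\gamma'}(x)=\#A\cdot e(\ip{n'}{x})$. This gives orthogonality. If
$g$ is orthogonal to all the exponentials, then every $g_\gamma$ vanishes
almost everywhere, and so does $g$ because $H$ is invertible. This gives
completeness.
\end{proof}

The obstruction to tiling can already be seen for $T=\{0,1\}\subset\Z$.
Here $3T-T=\{-1,0,2,3\}$ consists of two dominoes, and no domino fits in
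the gap between them. It turns out that what matters is that $\#T$ is
even.

\begin{proposition}\label{pair}
Let $T\subset\Z^d$ contain $0$, and let its points be distinct mod $3$.
If $\Omega=3T-T+Q$ is a tile, then $\#T$ is odd.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the translation set of a tiling, shifted so that
$0\in\Sigma$. Let $f(x)$ be the number of pairs
$(\sigma,s)\in\Sigma\times T$ with $x\in\sigma+3s+Q$. As the cubes
$3s-t+Q$ are disjoint,
\[
\sum_{t\in T}f(x+t)=\sum_{\sigma\in\Sigma}\one_\Omega(x-\sigma)=1
\]
for almost every $x$. A countable union of null sets is null, so we can
fix $x_0\in Q$ such that this holds at every point of $x_0+\Z^d$. The set
$C=\{z\in\Z^d:f(x_0+z)\ne0\}$ then satisfies
\begin{equation}\label{one}
3T\subset C,\qquad \#\bigl(C\cap(z+T)\bigr)=1\quad\text{for all }z\in\Z^d.
\end{equation}

For $a\in T$, let $a'$ be the unique element of $T$ with $a+a'\in C$.
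This condition is symmetric, so $a''=a$. Also $0'=0$, because $0\in C$.
Conversely, if $a'=a$, then both $2a$ and $3a$ lie in $C\cap(2a+T)$, and
\eqref{one} forces $a=0$. Hence the non-zero elements of $T$ fall into
disjoint pairs $\{a,a'\}$, and $\#T$ is odd.
\end{proof}

\section{The example in dimension 4 and higher}

It remains to write down a Hadamard pair mod $3$ of even size.

\begin{theorem}\label{main}
For every $d\ge4$ there is a set $A\subset\Z^d$ of $36$ points such that
the union of unit cubes $A+[0,1)^d$ is spectral and does not tile $\R^d$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_4$ be the first four standard basis vectors of $\R^d$,
and put
\[
T=\{0,\ v_1,\ v_2,\ v_3,\ v_4,\ -v_1-v_2-v_3-v_4\},\qquad A=3T-T.
\]
Consider the bordered circulant matrix
\[
K=\left(\begin{array}{r|rrrrr}
0&0&0&0&0&0\\ \hline
0&0&1&-1&-1&1\\
0&1&0&1&-1&-1\\
0&-1&1&0&1&-1\\
0&-1&-1&1&0&1\\
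0&1&-1&-1&1&0
\end{array}\right).
\]
Each row begins with $0$ and has sum $0$. It therefore equals
$(\ip{l}{t})_{t\in T}$, where $l\in\Z^d$ consists of the four middle
entries of the row followed by $d-4$ zeros. Let $L$ be the set of these
six vectors $l$.

Up to sign and a cyclic shift of the last five entries, the difference of
two distinct rows of $K$ is one of
\[
(0,0,1,-1,-1,1),\quad (0,-1,1,-2,0,2),\quad (0,1,0,-1,-2,2).
\]
Each of these contains every residue mod $3$ exactly twice. Since the
cube roots of unity sum to zero, $T,L$ form a Hadamard pair mod $3$.
Consequently $\#A=36$, and $A+Q$ is spectral by Proposition \ref{spec}.
As $\#T=6$ is even, Proposition \ref{pair} shows that $A+Q$ is not a
tile.
\end{proof}

\begin{remark}\label{three}
The same idea works in $\R^3$. Kolountzakis and Matolcsi
\cite[Section 3]{km} show that
\begin{align*}
T&=\{(0,0,0),(2,6,6),(4,3,7),(1,4,2),(5,2,4),(6,7,3)\},\\
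L&=\{(0,0,0),(0,1,1),(1,0,0),(0,1,0),(0,0,1),(7,1,1)\}
\end{align*}
form a Hadamard pair mod $8$. Thus $8T-T+Q$ is a spectral union of $36$
cubes. If it tiled, the first paragraph of the proof of
Proposition \ref{pair}, with $8$ in place of $3$, would give a set
$C\supset8T$ meeting every $z+T$ $(z\in\Z^3)$ exactly once. There would
then be exactly $6^8$ tuples in $T^9$ with sum in $C$, since the first
eight entries are free and determine the ninth. As in McKay's proof of
Cauchy's theorem \cite{mck}, cyclic shifts divide these tuples into orbits
of size $1$, $3$ or $9$. The zero tuple is one orbit of size $1$. There
is no other, for if $a\in T$ and $9a\in C$, then $8a$ and $9a$ both lie
in $C\cap(8a+T)$, so $a=0$. We obtain $6^8\equiv1\pmod3$, a
contradiction.
\end{remark}

\end{document}
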